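\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\begin{document}
\title{Proving A Manifold To Be Hyperbolic\\ From Its Dihedral Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}
This paper strengthens the theorem of Moser~\cite{Mo} that turns an approximate solution of Thurston's equations into a proof that a 3-manifold is hyperbolic. That theorem needs every tetrahedron of the solution to be positively oriented, and it needs an estimate for the inverse of the derivative. We show that positivity is needed only in the linear part of the equations, and we give explicit error bounds in which the derivative does not appear. Throughout, \emph{hyperbolic} means having a complete hyperbolic structure of finite volume.

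Let $\Nb$ be a compact connected oriented 3-manifold bounded by tori $T_1,\dots,T_k$. Suppose its interior $N$ is ideally triangulated by $n$ tetrahedra. Let $\Mb$ be the Dehn filling of $\Nb$ along slopes $s_i\subset T_i$ for $1\le i\le k-h$, and let $M$ be the interior of $\Mb$, so that $M$ has $h$ cusps. There is a consistency equation for each of the $n$ edges, and a surgery or completeness equation for each $T_i$. We write them together as $f(z)=0$, where $f:\C_+^n\to\C^{n+k}$ and $\C_+$ is the upper half plane. A solution in $\C_+^n$ is called \emph{geometric}, and it makes $M$ hyperbolic~\cite{BP,NZ}. The imaginary parts of the equations are linear in the dihedral angles.

\begin{definition}
An \textbf{angle structure} $\alpha$ assigns a positive number to each pair of opposite edges of each tetrahedron, so that the three numbers of a tetrahedron have sum $\pi$ and the numbers around an edge of $N$ have sum $2\pi$.
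\end{definition}

An angle structure gives each slope $s$ a total turning angle $\theta_\alpha(s)$, and the imaginary part of the $i^{\rm th}$ surgery equation reads $\theta_\alpha(s_i)=2\pi$. Section~\ref{eqs}, ``Setting Up the Equations,'' defines $f$ and $\theta_\alpha$. It also defines \emph{loxodromic} solutions, in which the filled cusps have loxodromic holonomy and the tetrahedra may be flat or negatively oriented. Section~\ref{test}, ``How to Test for Hyperbolicity,'' proves the following main result. We write $\|b\|_1$ for the sum of the absolute values of the components of $b$.

\begin{theorem}\label{main}
Let $M$ be obtained from $N$ as above.
\begin{enumerate}
\item Suppose there is an angle structure $\alpha$ with
\begin{equation}\label{angle}
|\theta_\alpha(s_i)|\ge 2\pi\qquad(i=1,\dots,k-h).
\end{equation}
Then $M$ is hyperbolic if and only if $\pi_1(M)$ is infinite. In particular, $M$ is hyperbolic if it has a cusp, or if $H_1(M)$ is infinite, or if the equations have a loxodromic solution.
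\item Let $a\in\C_+^n$, let $\mu$ be the smallest of its dihedral angles, and let $b=f(a)$. An angle structure satisfying \eqref{angle} exists if
\[
\|\im b\|_1<\frac{\mu}{10}.
\]
\item With the same notation, there is a geometric solution, and so $M$ is hyperbolic, if
\[
\|b\|_1\le\frac{\mu^2}{400\sqrt n}.
\]
Its dihedral angles are within $200\sqrt n\,\|b\|_1/\mu$ of those of $a$.
\end{enumerate}
\end{theorem}

Moser's test is the Kantorovich inequality $|b|\le 1/(2L|f'(a)^{-1}|^2)$, applied to $n$ of the equations, with $L$ a Lipschitz constant for $f'$. Hoffman, Ichihara, Kashiwagi, Masai, Oishi and Takayasu~\cite{HIKMOT} replaced it by the Krawczyk test in interval arithmetic. Both tests produce a geometric solution, so part~1 applies whenever either succeeds. It also applies to equations that have no geometric solution. Once the signs in \eqref{angle} are chosen, finding $\alpha/\pi$ is a linear programming problem over the rationals. The bounds in parts~2 and~3 do not depend on the filling coefficients, and the bound in part~2 does not depend on $n$.

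Positivity is a real restriction. Ge~\cite{Ge} has recently announced that every cusped hyperbolic manifold has a geometric triangulation. However, Futer, Purcell and Schleimer~\cite{FPS} give closed hyperbolic fillings for which no triangulation of $N$ has a geometric solution. They also report three fillings where numerical evidence indicates the same obstruction although angle structures exist, which is the situation part~1 addresses. Goerner~\cite{Go} treats closed manifolds differently, by verifying a nonlinear system on a triangulation with finite vertices.

When no cusp is filled, part~1 is the theorem of Casson and Lackenby~\cite{La}. Lackenby's paper also has a criterion for fillings, in terms of a combinatorial length of the slope rather than its turning angle. Our proof uses Thurston's spinning of surfaces, carried out by Walsh~\cite{Wa} for embedded surfaces other than virtual fibers, and the angle count for spun-normal surfaces found in~\cite{KR} and~\cite[Proposition A.3]{GHHR}. Fibers must be included here, and we handle them by cutting open a large cyclic cover of the surface. Part~3 is a quantitative form of the volume maximization of Casson and Rivin~\cite{Ri,FG1}. We have not been able to decide whether \eqref{angle} can hold when $\pi_1(M)$ is finite.

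Section~\ref{ex}, ``Examples,'' applies part~1 by hand to a closed manifold whose equations have no geometric solution, and shows that the constant $2\pi$ in \eqref{angle} is sharp. It ends with a converse: every hyperbolic manifold has a finite cover that is proved hyperbolic by the linear test alone. Goerner~\cite{Go} notes that, for closed manifolds, the corresponding statement about geometric solutions is not known.

\section{Setting Up the Equations}\label{eqs}
Truncating the tetrahedra triangulates each $T_i$. We call the 1-cells of these triangulations \emph{sides}, and keep the word \emph{edge} for $N$ and its tetrahedra. Each vertex $v$ of $T_i$ is an end of an edge $e(v)$, and each face of $N$ contains three sides. A \emph{wing} is a face together with a choice of one of its three edges. Going once around an edge $e$, we pass each wing at $e$ exactly once.

\subsection{Consistency Equations}
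The three pairs of opposite edges of the $j^{\rm th}$ tetrahedron have moduli $z_j$, $1/(1-z_j)$ and $1-1/z_j$. Let $u(z)\in\C^{3n}$ consist of the triples
\[
u_j(z)=\big(\log z_j,\ -\log(1-z_j),\ \log(1-z_j)-\log z_j+\pi\I\big).
\]
For $z\in\C_+^n$, the dihedral angles are the components of $\im u(z)$. More generally, let $u\in\C^{3n}$ be any vector whose $n$ triples each have sum $\pi\I$. It puts a number on each edge of each tetrahedron, and hence on each corner of each triangle of $T_i$. Set
\[
E_e(u)=(\text{sum of $u$ around $e$})-2\pi\I .
\]
A triangulated torus has twice as many triangles as vertices, so
\begin{equation}\label{rel}
\sum_{v\in T_i}E_{e(v)}(u)=0\qquad(i=1,\dots,k).
\end{equation}

\subsection{Cusp Conditions}
For an essential oriented simple loop $\gamma$ made of sides of $T_i$, set
\[
H_\gamma(u)=\sum_{v\in\gamma}\big(\pi\I-(\text{sum of $u$ over the corners at $v$ to the left of $\gamma$})\big).
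\]
Suppose $\alpha\in\R^{3n}$ satisfies the equalities in the definition of an angle structure. Then $\theta_\alpha(\gamma)=\im H_\gamma(\I\alpha)$ depends only on the class of $\gamma$, and it extends to a homomorphism $\theta_\alpha:H_1(T_i)\to\R$, the angular holonomy~\cite{FG1}. The same formula computes it from an essential simple loop of sides in any cover of $T_i$.

Choose simple loops of sides $m_i,l_i$ that form a basis of $H_1(T_i)$, in such a way that any two triangles of $T_i$ can be joined by crossing sides not on $m_i\cup l_i$. To find such loops, take a spanning tree of the 1-skeleton and a disjoint spanning tree of the dual graph, and close up the two unused sides through the first tree. This choice matters only for parts~2 and~3 of the theorem.

For a filled cusp, write $s_i=p_im_i+q_il_i$ and let $c_i=2\pi\I$. For an unfilled cusp, let $(p_i,q_i)=(1,0)$ and $c_i=0$. Let $F(u)\in\C^{n+k}$ have the components $E_e(u)$ and
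\[
\frac{p_iH_{m_i}(u)+q_iH_{l_i}(u)-c_i}{\max(|p_i|,|q_i|)}\qquad(i=1,\dots,k),
\]
and put $f(z)=F(u(z))$. These are the equations of~\cite{Mo}, except that we keep all the consistency equations and divide each surgery equation by its larger coefficient.

\begin{definition}
A \textbf{loxodromic solution} is a point of $(\C\setminus\{0,1\})^n$ at which $\exp E_e=1$ for every edge and, for every filled cusp,
\[
\exp(p_iH_{m_i}+q_iH_{l_i})=1\quad\text{and}\quad(\re H_{m_i},\re H_{l_i})\ne(0,0).
\]
\end{definition}
These conditions do not depend on the branches of the logarithms.

\subsection{Correcting the Errors}
Let $V\subset\R^{3n}$ be the space of vectors whose triples each have sum $0$. It has the symplectic form $\omega(x,y)=\sum_j(x_{j1}y_{j2}-x_{j2}y_{j1})$. Let $F_0:V\to\R^{n+k}$ be the linear part of $F$, and let $W=\ker F_0$. By Neumann and Zagier~\cite{NZ,Ne}, the rows of $F_0$ span an isotropic space of dimension $n$; the rank is also computed in~\cite[Section 2.3]{Mo}. Therefore
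\begin{equation}\label{lag}
W=\{y\in V:\ \omega(x,y)=0\text{ for all }x\in W\}.
\end{equation}

The next lemma inverts $F_0$ with a universal bound. Its proof extends the leading--trailing deformations of~\cite{FG1} from closed curves to flows with sources.

\begin{lemma}\label{correct}
Let $r=(r_e;r_i)\in\R^{n+k}$ satisfy $\sum_{v\in T_i}r_{e(v)}=0$ for every $i$. Then there is $x\in V$ with $F_0(x)=r$, all of whose components have absolute value at most $10\|r\|_1$.
\end{lemma}

\emph{Proof.} A \emph{flow} gives each triangle of each $T_i$ three real numbers with sum zero, its outflows through its three sides. In a tetrahedron with vertices $A,B,C,D$, let $\phi_{AB}$ be the outflow from the triangle at $A$ through its side in the face opposite $B$. Define $x\in V$ by giving the edges $AB$ and $CD$ the value
\begin{equation}\label{xdef}
x(AB)=-(\phi_{AB}+\phi_{BA}+\phi_{CD}+\phi_{DC}).
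\end{equation}
Since the outflows at $A$ and at $B$ each have sum zero,
\begin{equation}\label{split}
x(AB)=(\phi_{AD}+\phi_{BD}-\phi_{CD})+(\phi_{AC}+\phi_{BC}-\phi_{DC}).
\end{equation}
The first bracket involves only the sides in the face $ABC$, and the second only those in $ABD$.

For a side $s$, let $d(s)$ be the sum of the two outflows through $s$. For a wing, let $\Psi=d(s')+d(s'')-d(s''')$, where $s',s''$ are the sides in its face that touch its chosen edge and $s'''$ is the third side. Adding \eqref{split} around an edge $e$ gives
\begin{equation}\label{around}
\text{sum of $x$ around $e$}=\sum_{\text{wings at }e}\Psi .
\end{equation}
Now add \eqref{split} over the corners to the left of a simple loop of sides $\gamma$. The two brackets on a wing between consecutive corners add up to $\Psi$. A side of $\gamma$ contributes one bracket at each of its ends, and these add up to twice an outflow:
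\[
(\phi_{AD}+\phi_{BD}-\phi_{CD})+(\phi_{AD}+\phi_{CD}-\phi_{BD})=2\phi_{AD}.
\]
Hence the linear part $h_\gamma$ of $H_\gamma$ satisfies
\begin{equation}\label{along}
-h_\gamma(x)=2\sum_{s\subset\gamma}(\text{outflow through $s$ from the left})+\sum_{v\in\gamma}\ \sum\Psi,
\end{equation}
where the last sum is over the wings that lie strictly to the left of $\gamma$ at $v$.

We first prescribe $d$. Starting from $d=0$, choose one wing at each edge $e$, and add $r_e/2$ to $d(s')$ and to $d(s'')$ for that wing. Then $\Psi=r_e$ on the chosen wing at $e$, and $\Psi=0$ on all unchosen wings. Put $\rho=\sum_e|r_e|$. On $T_i$, the numbers $d(s)$ have sum zero and their absolute values have sum at most $\rho$. So the sum of any subfamily of them has absolute value at most $\rho/2$. In the same way, the sum of $r_{e(v)}$ over any set of vertices of $T_i$ has absolute value at most $\rho$.

Take a spanning tree of the dual graph of $T_i$ that does not cross $m_i\cup l_i$. Subdivide it at the midpoints of the sides it crosses, and attach the midpoint of every other side as a leaf. There is a unique flow on this tree with net arrival $d(s)$ at the midpoint of each side $s$ and net arrival zero at each triangle. Up to sign, each of its values is the sum of a subfamily of the $d(s)$, so $|\phi|\le\rho/2$. By \eqref{around}, the edge components of $F_0(x)$ are the $r_e$. The outflow from the left through a side $s$ of $m_i$ or $l_i$ is $0$ or $d(s)$, so \eqref{along} gives $|h_{m_i}(x)|,|h_{l_i}(x)|\le2\rho$.

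Finally, choose a side on $m_i$ but not on $l_i$, and close up a path across it through the dual tree. A unit flow around this cycle has $d=0$. It changes $h_{m_i}$ by $\pm2$, and it does not change $h_{l_i}$, the edge sums, or the values at other cusps. There is a similar cycle for $l_i$. We add multiples of these two flows so that whichever of $h_{m_i},h_{l_i}$ has the larger coefficient in absolute value becomes $\pm r_i$, with the sign of that coefficient, and the other becomes $0$. The two multiples have total size at most $2\rho+|r_i|/2$. Now $F_0(x)=r$ and $|\phi|\le\frac52\|r\|_1$, and the bound follows from \eqref{xdef}.\done

\section{How to Test for Hyperbolicity}\label{test}
We use three known results. A sphere is \emph{essential} if it bounds no ball, a disc if its boundary is essential in the boundary of the manifold, and a torus or annulus if it is incompressible and not boundary parallel.
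\begin{description}
\item[(A)] If there is an angle structure, then $N$ is hyperbolic~\cite[Corollary 4.6]{La}. Moreover, every edge of the universal cover of $\Nb$ joins two different boundary components~\cite{HRST2}.
\item[(B)] Let $\Gamma$ be the fundamental group of a hyperbolic 3-manifold, and let $K$ be a finitely generated subgroup. Then either $K$ is geometrically finite, or there are finite index subgroups $K'\le K$ and $\Gamma'\le\Gamma$ with $K'$ normal in $\Gamma'$ and $\Gamma'/K'\cong\Z$. This follows from the tameness theorem of Agol and Calegari--Gabai and Canary's covering theorem; see~\cite[Chapter 4]{AFW}.
\item[(C)] A compact orientable 3-manifold with empty or toroidal boundary and no essential sphere, disc, torus or annulus either has hyperbolic interior or is a closed Seifert manifold. This is the geometrization theorem of Thurston and Perelman; see~\cite[Chapter 1]{AFW}.
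\end{description}

\subsection{Surfaces}
\begin{prop}\label{surf}
Let $\alpha$ be an angle structure. Let $S$ be a compact connected orientable surface with $\partial S\neq\emptyset$ and $\chi(S)<0$, and let $g:(S,\partial S)\to(\Nb,\partial\Nb)$ be $\pi_1$-injective. Then
\[
\sum_{\gamma\subset\partial S}|\theta_\alpha(g(\gamma))|\le-2\pi\chi(S).
\]
\end{prop}

\emph{Proof.} Call the left side $\Theta$. Passing to a finite cover of $S$ multiplies both sides by the degree, so we may assume that $S$ contains a nonseparating simple closed curve $c$. Arrange that $g(c)$ lies in $N$, misses the edges, and crosses the faces transversely $w$ times. Since $g(c)$ is essential, $w\ge1$.

Fix $d\ge1$. In the infinite cyclic cover of $S$ dual to $c$, let $\Sigma$ be the union of $d$ consecutive copies of $S$ cut along $c$. Then $\chi(\Sigma)=d\chi(S)$. The boundary of $\Sigma$ consists of two copies of $c$, which we call the \emph{free boundary}, and of curves $\gamma_j$, which make up $d$ copies of $\partial S$. Let $K\cong\pi_1(\Sigma)$ be the image of $\pi_1(\Sigma)$ in $\Gamma=\pi_1(N)$. Lift $\Sigma$ to the corresponding cover $\Nb_K$, which inherits the triangulation and the angles.

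Let $A_j$ be the component of $\partial\Nb_K$ containing the image of $\gamma_j$. Its fundamental group is an abelian subgroup of the free group $K$, and it contains $\gamma_j$, which is not a proper power. So $A_j$ is an open annulus and $\gamma_j$ generates its fundamental group. The $A_j$ are distinct, because no two boundary curves of $\Sigma$ are freely homotopic in $\Sigma$, with either orientation.

\medskip
\textbf{Step 1.} \emph{Only finitely many edges of $\Nb_K$ have both ends on $\bigcup A_j$.}

First, $K$ is geometrically finite. Otherwise, take $K'$ and $\Gamma'$ as in (B). The group $g_*\pi_1(S)\cap\Gamma'$ contains $K'$ with infinite index, so it has finite index in $\Gamma'$. This is impossible, since it is free and $\Gamma'$ contains $\Z^2$.

By (A), each edge of the universal cover determines a geodesic of $\mathbb{H}^3$ joining two distinct parabolic points of $\Gamma$. This family of geodesics, indexed by the edges, is locally finite, because $N$ has finitely many edges and each geodesic runs out a cusp at both ends. Fix a $\Gamma$-invariant family of open horoballs at the parabolic points, with disjoint closures. Let $X$ be the part of the convex hull of the limit set of $K$ that lies outside these horoballs. Geometric finiteness makes $X/K$ compact. An edge with both ends on $\bigcup A_j$ gives a geodesic joining two parabolic points of $K$. This geodesic lies in the convex hull and is not contained in the horoballs, so it meets $X$. By local finiteness there are only finitely many such edges modulo $K$.

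\medskip
\textbf{Step 2.} \emph{Spinning and tightening.}

Homotope each $\gamma_j$ to a simple loop of sides in $A_j$, for instance a shortest essential one. Orient this loop so that $\theta_\alpha(\gamma_j)\ge0$, and let $Z_j$ be the half of $A_j$ on its left. Attach $Z_j$ to $\Sigma$ along $\gamma_j$. Push the resulting noncompact surface slightly into the interior of $\Nb_K$, and make the map transverse to the edges and faces by a compactly supported homotopy that fixes the free boundary.

The preimage of the 2-skeleton is a graph, possibly together with some circles. Far out in $Z_j$ it is the 1-skeleton of $Z_j$. Call the preimages of edges \emph{nodes}. All but finitely many nodes are vertices of the $Z_j$, and distinct vertices of $\bigcup Z_j$ are distinct ends of edges. By Step~1, only finitely many nodes lie over the same edge as another node.

The arcs leaving a node over $e$ correspond, in cyclic order, to the wings at $e$. Call an arc between nodes a \emph{fold} if its two ends correspond to the same wing. Its ends are then distinct nodes over the same edge, and the wings occur around them in opposite cyclic orders. We cancel them in the usual way, by a homotopy supported in a disc about the fold. The two nodes and the fold disappear, and the other arcs at the two nodes are joined in pairs, wing by wing. No node is created, and only nodes sharing an edge are removed. So after finitely many cancellations there are no folds, and nothing has changed far out in the $Z_j$.

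\medskip
\textbf{Step 3.} \emph{Counting angles.}

Cut each $Z_j$ along a distant translate of $\gamma_j$ under the deck group of $A_j$ over its torus. This leaves a compact surface $\Sigma'\cong\Sigma$. Ignore the circles without nodes, and add the free boundary to the graph, which now contains $\partial\Sigma'$. Give each corner at a node its angle from $\alpha$. Give each of the two corners at each of the $2w$ vertices on the free boundary the angle $\pi/2$. For a complementary region $R$, put
\[
\kappa(R)=2\pi\chi(R)-\sum_{\text{corners of }R}(\pi-\text{angle}).
\]
The angles at an interior vertex have sum $2\pi$, and those at a vertex on the free boundary have sum $\pi$. The surface $\Sigma'$ lies to the right of the translate of $\gamma_j$, so the sum of $\pi-(\text{interior angle})$ along that curve is $-\theta_\alpha(\gamma_j)$. The combinatorial Gauss--Bonnet formula therefore reads
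\begin{equation}\label{GB}
2\pi d\,\chi(S)=\sum_R\kappa(R)-d\,\Theta .
\end{equation}

At most $2w$ regions meet the free boundary, and each has $\kappa\le2\pi$. Every other region has $\kappa\le0$. This is clear unless $R$ is a disc. In that case a collar of its boundary maps into one tetrahedron, and traces a closed walk in the complete graph on the four faces of that tetrahedron, with one step for each corner. Since there are no folds, the walk never backtracks, so it contains a cycle of length three or four. A cycle of length three crosses the three edges at one vertex, and the sum of $\pi-\text{angle}$ along it is $2\pi$. A cycle of length four crosses two pairs of opposite edges, with angles $\alpha'$ and $\alpha''$ say, and the sum is $4\pi-2(\alpha'+\alpha'')>2\pi$. In both cases $\kappa(R)\le0$.

Thus \eqref{GB} gives $\Theta\le-2\pi\chi(S)+4\pi w/d$. The number $w$ does not depend on $d$, and we let $d\to\infty$.\done

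\subsection{The Linear Test}
We now prove part~1 of Theorem~\ref{main}. By Lemma~\ref{correct} with all $r_e=0$, the numbers $\theta_\alpha(s_i)$ can be varied independently by small changes of $\alpha$. So we may assume that $|\theta_\alpha(s_i)|>2\pi$ for every filled cusp.

\begin{lemma}\label{simple}
Under this assumption, no finite cover of $\Mb$ contains an essential sphere, disc, torus or annulus.
\end{lemma}

\emph{Proof.} A finite cover of $\Mb$ is a filling of a finite cover of $\Nb$, along slopes that map homeomorphically to the $s_i$. The lifted angle structure satisfies the same assumption, so it is enough to consider $\Mb$ itself.

Suppose such a surface exists. Let $Q$ be an essential sphere if there is one, otherwise an essential disc if there is one, and otherwise an essential torus or annulus. Among surfaces of this kind, choose $Q$ to meet the filling solid tori in the least possible number $\nu$ of meridian discs. Let $S=Q\cap\Nb$. By (A), $\Nb$ has no essential sphere, disc, torus or annulus. A torus parallel to a filled $T_i$ is compressible in $\Mb$. It follows that $\nu>0$.

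The surface $S$ is incompressible in $\Nb$. Indeed, suppose $D$ is a compressing disc. If $Q$ is a sphere, surgery along $D$ gives two spheres with fewer meridian discs, and one of them is essential. Otherwise $\Mb$ is irreducible, and $\partial D$ bounds a disc $D'\subset Q$ that contains a meridian disc. Replacing $D'$ by $D$ gives an isotopic surface with smaller $\nu$.

Next, $S$ is not a disc, since $\partial\Nb$ is incompressible. If $S$ were an annulus, it would be boundary parallel in $\Nb$. Then $Q$ would be a sphere isotopic into a solid torus, and so inessential. Hence $\chi(S)<0$. By the loop theorem $S$ is $\pi_1$-injective, and Proposition~\ref{surf} gives
\[
2\pi\nu<\sum_{\gamma\subset\partial S}|\theta_\alpha(\gamma)|\le-2\pi\chi(S)=2\pi(\nu-\chi(Q))\le2\pi\nu,
\]
which is absurd.\done

By Lemma~\ref{simple} and (C), $M$ is hyperbolic or is a closed Seifert manifold. A closed Seifert manifold with infinite fundamental group is finitely covered by $S^2\times S^1$ or by a circle bundle over an orientable surface of positive genus. The first contains an essential sphere and the second an essential torus, contrary to the lemma. So $M$ is hyperbolic if $\pi_1(M)$ is infinite, and the converse is clear. If $M$ has a cusp then $H_1(M)$ is infinite, and if $H_1(M)$ is infinite then so is $\pi_1(M)$.

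Suppose finally that $M$ is closed and has a loxodromic solution. Any solution of the equations $\exp E_e=1$ in $(\C\setminus\{0,1\})^n$ defines a holonomy representation $\pi_1(N)\to\mathrm{PSL}(2,\C)$, whatever the orientations of the tetrahedra~\cite{Yo}. After conjugation, $\pi_1(T_i)$ acts on $\C$ by affine maps, and $\gamma$ has dilation component $\exp H_\gamma$. Thus $s_i$ acts as a translation. It commutes with a map whose dilation component has modulus different from $1$, so it acts trivially. The representation therefore factors through $\pi_1(M)$, and its image contains an element of infinite order. This proves part~1.\done

A loxodromic solution can be certified from an approximate one by the Kantorovich inequality of~\cite{Mo}, using branches of $\log z_j$ and $\log(1-z_j)$ defined near the approximation. Test~1 of that paper, which keeps the Kantorovich ball inside $\C_+^n$, is dropped. In its place, one checks for each filled cusp that $\re H_{m_i}$ or $\re H_{l_i}$ does not vanish on the closed ball.

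\subsection{Approximate Solutions}
Let $a\in\C_+^n$, and write $u(a)=y+\I\beta$ with $y\in V$. Then $F_0(y)=\re b$ and $F(\I\beta)=\I\im b$. By \eqref{rel}, Lemma~\ref{correct} applies to both $\im b$ and $\re b$. Let $x$ and $x'$ be the vectors it provides, so that $F_0(x)=\im b$ and $F_0(x')=\re b$. Putting $\alpha^0=\beta-x$, we have
\[
F(\I\alpha^0)=0\qquad\text{and}\qquad y-x'\in W.
\]
If $\|\im b\|_1<\mu/10$, then $\alpha^0$ is positive. It is then an angle structure with $\theta_{\alpha^0}(s_i)=2\pi$ for every filled cusp, which proves part~2. For this part the errors in the completeness equations may be left out of the sum, since Lemma~\ref{correct} can be applied with $r_i=0$ at the unfilled cusps.

\subsubsection{Estimate the Volume}
For part~3 we may assume $b\ne0$. Put $\delta=10\|b\|_1$ and $R=20\sqrt n\,\delta/\mu$. The hypothesis says that $R\le\mu/2$. The triples $x_j$ and $x'_j$ have Euclidean length at most $\sqrt3\,\delta<\mu/2$, so $\alpha^0$ is again positive.

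An ideal tetrahedron with angles $(\alpha_1,\alpha_2,\alpha_3)$ has volume $\sum\Lambda(\alpha_t)$, where $\Lambda$ is the Lobachevsky function, with $\Lambda'(t)=-\log(2\sin t)$. Its modulus satisfies $|z|=\sin\alpha_2/\sin\alpha_3$ and $|1-z|=\sin\alpha_1/\sin\alpha_3$. So if $z(\alpha)$ denotes the moduli with positive angles $\alpha$, the total volume has derivative
\begin{equation}\label{dvol}
d\vol_\alpha(v)=\omega\big(v,\re u(z(\alpha))\big)\qquad(v\in V).
\end{equation}

For one tetrahedron, the Hessian of $-\vol$ is the form $\sum v_t^2\cot\alpha_t$ on the plane $v_1+v_2+v_3=0$. In the coordinates $v_1,v_2$, its first entry is $\cot\alpha_1+\cot\alpha_3>0$ and its determinant is
\[
\cot\alpha_1\cot\alpha_2+\cot\alpha_2\cot\alpha_3+\cot\alpha_3\cot\alpha_1=1.
\]
The Euclidean form $|v|^2$ has determinant $3$ in the same coordinates. So the Hessian is positive definite, and its eigenvalues have product $1/3$. When all three angles are at least $\mu/2$, the eigenvalues are at most $2/\mu$, and hence at least $\mu/6$.

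For a triple $v$ with sum zero and $\beta_j+v\ge0$, define
\[
G_j(v)=\vol(\beta_j)-\vol(\beta_j+v)+\omega(v,y_j-x'_j).
\]
This function is continuous and convex, and $G_j(0)=0$. By \eqref{dvol}, its derivative at $0$ is $-\omega(v,x'_j)$, which has absolute value at most $|v||x'_j|/\sqrt3\le\delta|v|$. Taylor's theorem gives
\begin{equation}\label{taylor}
\frac{\mu}{12}|v|^2-\delta|v|\ \le\ G_j(v)\ \le\ \frac1\mu|v|^2+\delta|v|\qquad(|v|\le\mu/2).
\end{equation}
We draw three conclusions.
\begin{itemize}
\item Since $\mu\le\pi/3$, we have $G_j(-x_j)\le3\delta^2/\mu+\sqrt3\,\delta^2\le5\delta^2/\mu$.
\item For $|v|\le R$, minimizing the left side of \eqref{taylor} gives $G_j(v)\ge-3\delta^2/\mu$.
\item For $|v|=R$, we have $G_j(v)\ge(\frac{100}{3}n-20\sqrt n)\delta^2/\mu\ge13n\delta^2/\mu$. By convexity, the same bound holds for $|v|\ge R$.
\end{itemize}

\subsubsection{Locate the Solution}
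Let $P$ be the compact set of nonnegative vectors in $\alpha^0+W$. On $P$, put $G(\alpha)=\sum_jG_j(\alpha_j-\beta_j)$. Since $y-x'\in W$, equation \eqref{lag} shows that $G+\vol$ is constant on $P$. Let $\alpha^*$ minimize $G$ on $P$. If $|\alpha^*_j-\beta_j|\ge R$ for some $j$, then
\[
G(\alpha^*)\ge(13n-3n)\delta^2/\mu>5n\delta^2/\mu\ge G(\alpha^0),
\]
a contradiction. So every angle of $\alpha^*$ is within $R=200\sqrt n\,\|b\|_1/\mu\le\mu/2$ of the corresponding angle of $a$. In particular $\alpha^*$ is positive, and it is a critical point of $\vol$ on $\alpha^0+W$.

Let $z^*=z(\alpha^*)\in\C_+^n$. By \eqref{dvol} and \eqref{lag}, $\re u(z^*)\in W$. Therefore
\[
f(z^*)=F_0(\re u(z^*))+F(\I\alpha^*)=0 .
\]
This proves part~3, and with it Theorem~\ref{main}.\done

\section{Examples}\label{ex}
\subsection{Using the Tests}
\begin{enumerate}
\item \underline{\emph{$(3,2)$ DEHN FILLING OF \texttt{m007}}}

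The census triangulation of \texttt{m007} has three tetrahedra. Call their moduli $x,y,z$ and their triples of angles $\xi,\eta,\zeta$. We take the gluing data and the SnapPy basis $m,l$ from~\cite[Section 3]{FPS}. The conditions at the edges reduce to
\[
\xi_1+2\eta_1+\zeta_1=2\pi,\qquad \eta_2=\xi_2+\zeta_2 .
\]
With their help, the turning angles become
\[
\theta(m)=\tfrac12(\xi_1-\zeta_1)+(\xi_2-\zeta_2),\qquad
\theta(l)=\tfrac12(\xi_1-\zeta_1)-(\xi_2-\zeta_2).
\]
So
\[
\xi=\tfrac{\pi}{20}(18,1,1),\qquad\eta=\tfrac{\pi}{20}(10,2,8),\qquad\zeta=\tfrac{\pi}{20}(2,1,17)
\]
is an angle structure with $\theta(3m+2l)=2\pi$.

The exponentiated consistency equations are $xy^2z=1$ and $(1-x)(1-z)=1-y$. Put $w=-xy$ and $t=w+1/w$. They become
\[
x=-\frac wy,\qquad z=-\frac1{wy},\qquad y^3+ty+1=0 .
\]
The dilation components of $m$ and $l$ are $w(1-z)/(1-x)$ and $w(1-x)/(1-z)$, so the exponentiated surgery equation is $w^5(1-z)=1-x$.

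A geometric solution cannot have $x=z$, since then $\theta(m)=\theta(l)=0$. So suppose $w\ne\pm1$. The surgery equation is then equivalent to $y(t^2+t-1)=-(t+1)$, and eliminating $y$ gives $(t+2)(t^3+t^2+1)=0$. The solutions with $w\ne\pm1$ are thus exactly those with
\[
t^3+t^2+1=0,\qquad y=t .
\]
All of them have $x+z=-1$, so $x$ and $z$ cannot both lie in $\C_+$. Hence there is no geometric solution, for either orientation of the slope. The tests of~\cite{Mo} and~\cite{HIKMOT} must fail on these equations at any precision.

On the other hand, a nonreal root $t$ gives $|w|\ne1$, and $m+l$ has dilation component $w^2$. This is a loxodromic solution, so part~1 of Theorem~\ref{main} proves that the filling is hyperbolic. The manifold was already known to be hyperbolic, but the earlier tests need a different triangulation to show it.

On a fixed triangulation our test is only sufficient. Here every angle structure has $|\theta(3m+l)|=2|\zeta_3-\xi_3|<2\pi$, although the $(3,1)$ filling is the hyperbolic manifold Vol3.

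\item \underline{\emph{THE WHITEHEAD LINK AND LARGELINK}}

For the $(9872,11111)$ filling of the Whitehead link complement, the approximate solution printed in~\cite{Mo} has $n=4$ and $\mu>0.78$. The bounds in parts~2 and~3 exceed $0.078$ and $7.6\times10^{-4}$. The bound found in~\cite{Mo} is about $7.9\times10^{-6}$.

For the Largelink complement, $n=32$ and $\mu>0.25$. Our two bounds exceed $0.025$ and $2.7\times10^{-5}$, and the bound in~\cite{Mo} is about $1.9\times10^{-4}$.

The errors are measured in different norms, so these figures compare only roughly, and part~3 need not beat a bound computed from the derivative. Both manifolds have cusps, however, so the bound of part~2 is enough to prove them hyperbolic.
\end{enumerate}

\subsection{Fibered Manifolds}
Futer and Gu\'eritaud~\cite{FG2} showed that veering triangulations carry angle structures with large turning angles, and suggested that these might be of use for Dehn surgery. The next lemma is their construction in the form we need.

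\begin{lemma}\label{veer}
Let $N$ be the oriented mapping torus of a pseudo-Anosov map of a punctured surface, all of whose singularities are punctures. Let $s_i$ be the slope of the fiber on $T_i$, and let $\nu_i$ be the number of prongs at a corresponding puncture. For every $t<1$, Agol's veering triangulation~\cite{Ag1} of $N$ has an angle structure with $|\theta(s_i)|>t\pi\nu_i$ for all $i$.
\end{lemma}

\emph{Proof.} The triangulation is layered. Let $\tau$ give the angle $\pi$ to the top and bottom edges of each tetrahedron, and $0$ to the other edges. In the infinite cyclic cover, each boundary curve of a layer has exactly one angle $\pi$ on either side at every vertex. So $\theta_\tau(s_i)=0$.

We use the following facts from~\cite[Section 2]{FG2}. Each $T_i$ is a union of parallel essential annuli of triangles, called ladders, which are alternately ascending and descending. Going down an ascending ladder, one leaves every triangle through the side opposite its angle $\pi$. Each tetrahedron has exactly two of its triangles in ascending ladders. The slope $s_i$ crosses the ascending ladders $\nu_i$ times in all, always in the same direction.

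Send a flow of size $\pi/2$ down every ascending ladder, and define $x$ by \eqref{xdef}. Each triangle of such a ladder subtracts $\pi/2$ from the angle $\pi$ of its tetrahedron and adds $\pi/2$ to one of the other two angles. Hence $\tau+x\ge0$. The flow has $d=0$, so by \eqref{around} the edge sums remain $2\pi$. By \eqref{along} and linearity, $|\theta_{\tau+x}(s_i)|=\pi\nu_i$. A veering triangulation has an angle structure $\alpha$ by~\cite{HRST1}. For small $\epsilon>0$, the vector $(1-\epsilon)(\tau+x)+\epsilon\alpha$ is as required.\done

For the figure 8 knot complement, $\nu_1=2$, and filling along $s_1$ gives a torus bundle. This manifold has infinite first homology and is not hyperbolic. So the constant $2\pi$ in \eqref{angle} cannot be replaced by any smaller number.

\begin{theorem}
Every orientable hyperbolic 3-manifold that fibers over the circle is a Dehn filling of an ideally triangulated manifold with an angle structure satisfying \eqref{angle}. Consequently, a compact orientable 3-manifold with empty or toroidal boundary has hyperbolic interior if and only if some finite cover has infinite first homology and is such a filling.
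\end{theorem}

\emph{Proof.} The monodromy of a hyperbolic bundle is pseudo-Anosov. Let $N$ be the complement of the orbits of its interior singularities. The bundle is recovered by filling the new cusps, if there are any, along the fiber slopes. Each of these cusps has $\nu_i\ge3$, so Lemma~\ref{veer} with $t=2/3$ gives \eqref{angle}.

By Agol~\cite{Ag2} and Wise~\cite{Wi}, every hyperbolic 3-manifold has a fibered finite cover, and that cover has infinite first homology. Conversely, a cover as in the statement is hyperbolic by part~1 of Theorem~\ref{main}. By geometrization, a manifold with a hyperbolic finite cover is hyperbolic.\done

\end{document}
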